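\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{An exact criterion for BMO estimates for Hodge--Maxwell systems with layered anisotropic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when $\BMO$ estimates up to the boundary hold for Hodge--Maxwell systems for vector-valued $k$-forms. Kumar and Sil proved them on $C^2$ domains when the two coefficient tensors are small multipliers of $\BMO$. We allow all multipliers and, more generally, tensors that are only measurable in one direction, which may depend on the point. The boundary need not be $C^1$. To each tensor we attach an index, the growth exponent of a product of matrices computed from it. The estimate holds if and only if both indices are less than $1$. This yields $\BMO$ estimates in each phase of a composite medium, even with touching inclusions, and the optimal constants for log-H\"older coefficients. For the time-harmonic Maxwell system these constants are $3\sqrt3/2$ in isotropic media and $4\sqrt3/(2\sqrt3+\log(2+\sqrt3))$ in anisotropic media.
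\end{abstract}

\section{Introduction}

The Hodge--Maxwell system for a vector-valued differential $k$-form $u$ on a bounded open set $\Omega\subset\R^n$ is
\begin{equation}\label{HM}
\left\{\begin{aligned}
d^*(A(x)\,du-F)&=\lambda\,(B(x)u-G)&&\text{in }\Omega,\\
d^*(B(x)u-G)&=0&&\text{in }\Omega,\\
\nu\wedge u&=\nu\wedge u_0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $A,B$ are bounded, measurable and uniformly elliptic and $\lambda\in\mathbb C$. For $k=0$ it is the Dirichlet problem for an elliptic system in divergence form. For $k=1$ and $n=3$ it contains the time-harmonic Maxwell system
\begin{equation}\label{Max}
\left\{\begin{aligned}
\curl H&=i\omega\varepsilon E+J_e&&\text{in }\Omega,\\
\curl E&=-i\omega\mu H+J_m&&\text{in }\Omega,\\
\nu\times E&=\nu\times E_0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with $u=E$, $A=\mu^{-1}$ and $B=\varepsilon$. The Schauder theory of these systems is developed in \cite{Sil} and \cite{Alb}.

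Kumar and Sil \cite{KS} proved that $u,du\in\BMO$ whenever $F,G,u_0,du_0\in\BMO$, provided that $\partial\Omega$ is $C^2$ and that $A,B$ are \emph{small multipliers} of $\BMO$. This means that their mean oscillation on balls of radius $r$ is $o(1/|\log r|)$, whereas for general multipliers it is $O(1/|\log r|)$. Their theorem extends that of Acquistapace \cite{Acq} for $k=0$, a case in which more is known. Nguyen \cite{Ng} obtained interior estimates for homogeneous systems under a condition which allows the oscillation $c/|\log r|$ with an unspecified small $c$. Jin, Maz'ya and Van Schaftingen \cite{JMV} showed that a modulus of continuity of order $1/|\log r|$ is not always enough. Rougher boundaries are treated by Breit, Cianchi, Diening and Schwarzacher \cite{BCDS} for the $p$-Laplace system, and by Dong, Yang and Yang \cite{DYY} for scalar equations. These results do not decide for which multipliers the estimate is true. They also exclude coefficients with jumps, the most common discontinuities in electromagnetism.

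Here we address both points. We work with a class $\M_\lam$ of coefficients that are, on each ball of radius $r$, within $O(1/|\log r|)$ in quadratic mean of a bounded measurable function of one variable. It contains all multipliers of $\BMO$, layered media, and composites with touching inclusions. To each elliptic $A\in\M_\lam$ we attach a number $\ind A\in[0,\infty)$, the growth exponent of a product of matrices whose entries are singular integrals of $A$ (Definition \ref{def:index}).

The main results are Theorems \ref{main}, \ref{twosided} and \ref{composite}. Theorem \ref{main} shows that
\[
\text{the $\BMO$ estimate for \eqref{HM} holds}\quad\Longleftrightarrow\quad \ind A<1\ \text{ and }\ \ind B<1 .
\]
For multipliers the estimate is that of \cite{KS}. For layered coefficients it is the layered analogue, which gives $\BMO$ bounds in each phase. When the estimate fails, the theorem identifies the exact logarithmic loss. Theorem \ref{twosided} assumes no regularity of $A,B$ and characterises the coefficients for which $\BMO$ data correspond exactly to $\BMO$ fields. Theorem \ref{composite} treats composites and contains the $\BMO$ estimate of \cite{KS} for $u$ and $du$.

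The index also gives optimal constants. For a continuous, real, symmetric and elliptic $A$, let $\kappa(A)$ be the infimum of all $\kappa\geq0$ with the following property: for all small $r$ and all $x\in\overline\Omega$ there is a constant symmetric matrix $S$ such that
\[
S\le A\le\Big(1+\frac{\kappa}{|\log r|}\Big)S\qquad\text{in }\Omega\cap B_r(x).
\]
For the Maxwell system our results read as follows. Here and below the $\BMO$ norm includes the $L^2$ norm.

\begin{theorem}\label{maxwell}
Let $\Omega\subset\R^3$ be open and bounded with $C^{1,\alpha}$ boundary, let $\omega\ne0$, and let $\varepsilon,\mu$ be bounded and uniformly elliptic. Write $\mathcal D=(J_e,J_m,E_0,\curl E_0)$.
\begin{enumerate}[(a)]
\item Let $\varepsilon,\mu$ be multipliers of $\BMO(\Omega)$. If $\ind\varepsilon<1$ and $\ind\mu^{-1}<1$, then every weak solution of \eqref{Max} satisfies
\begin{equation}\label{maxest}
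\|(E,H)\|_{\BMO(\Omega)}\le C\big(\|E\|_{L^2(\Omega)}+\|\mathcal D\|_{\BMO(\Omega)}\big).
\end{equation}
Otherwise there is a weak solution with $J_e,J_m\in L^\infty$, $E_0=0$ and $(E,H)\notin\BMO(\Omega)$.
\item Let $\varepsilon,\mu$ be continuous, real and symmetric. Then \eqref{maxest} holds if
\[
\kappa(\varepsilon),\ \kappa(\mu)<\frac{4\sqrt3}{2\sqrt3+\log(2+\sqrt3)}=1.449\ldots
\]
If $\varepsilon,\mu$ are scalar, it holds if $\kappa(\varepsilon),\kappa(\mu)<3\sqrt3/2=2.598\ldots$ In both cases it can fail when $\mu=1$ and $\kappa(\varepsilon)$ equals the stated constant.
\item Let $\Omega_1,\dots,\Omega_L\subset\subset\Omega$ be disjoint $C^{1,\alpha}$ domains, which may touch, and let $\Omega_0$ be the rest of $\Omega$. Suppose that on each $\Omega_l$, $0\le l\le L$, the tensors $\varepsilon,\mu$ agree with elliptic small multipliers of $\BMO(\Omega)$ and $\mathcal D$ agrees with an element of $\BMO(\Omega)$. Then $E,H\in\BMO(\Omega_l)$ for $l\geq1$, with bounds independent of the distances between the inclusions. The same holds in $\Omega_0$ if oscillations on $\Omega_0\cap B_r$ are normalised by $|B_r|$.
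\end{enumerate}
\end{theorem}

Without smallness, the error made by freezing the coefficients cannot be absorbed. We follow it from one dyadic scale to the next instead. Up to summable errors, the averages of the field components that are continuous across layers obey a linear recursion, and the index is its growth exponent. A general solution is a sum of homogeneous solutions, one starting at each scale. Conversely, every such sum with normalised terms is produced by bounded data, and this makes the condition necessary. We treat \eqref{HM} as two first order systems, whose form is preserved by bi-Lipschitz maps. Thus no second derivatives of the boundary appear.

Several ingredients have known models. Regularity for laminates goes back to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}. Comparison with laminates is due to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}, and partial mean oscillation is used in \cite{DK,Dong}. Maz'ya and McOwen \cite{MM1,MM2} reduced the behaviour of the gradient at a point to a dynamical system, for scalar equations with square-Dini continuous coefficients. Equation \eqref{ode} below is the version of their system for forms. The index is a Bohl exponent, and the end of the proof of Proposition \ref{converse} is a classical argument of Perron type, see \cite{DaKr}.

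Section \ref{sec:not} fixes notation. Section \ref{sec:spaces} introduces the spaces, the domains and the index. Section \ref{sec:est} contains the estimates, from which the main results are deduced in Section \ref{sec:main}.

\section{Notations}\label{sec:not}

Let $n\ge2$, $N\ge1$ and $0\le k\le n-1$.
\begin{itemize}
\item Forms of degree $m$ take values in $\varLambda^m=\Lambda^m\R^n\otimes\mathbb C^N$. Vectors are identified with $1$-forms, $d=\sum e_l\wedge\partial_l$ and $d^*=-\sum e_l\lrcorner\,\partial_l$. For a unit vector $\theta$, $P_\theta\xi=\theta\wedge(\theta\lrcorner\,\xi)$ is an orthogonal projection. In \eqref{HM}, $A$ acts in degree $k+1$ and $B$ in degree $k$. Statements about a single coefficient are made for $A$, acting in an arbitrary degree $m$.

\item A matrix field $A$ is \emph{elliptic} if $\operatorname{Re}\langle A\xi,\xi\rangle\ge\gamma|\xi|^2$ and $|A\xi|\le|\xi|/\gamma$ a.e., for a fixed $\gamma\in(0,1)$. A form $h\in L^2$ is \emph{$A$-harmonic} if $dh=0$ and $d^*(Ah)=0$.

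\item A \emph{laminate} in the direction of a unit vector $\mathbf e$ is a bounded measurable function of $y\cdot\mathbf e$. Once $\mathbf e$ is given, we put
\[
\sN=P_{\mathbf e},\qquad \sT=I-\sN,\qquad L_A=\sT+\sN A .
\]
If $A,a$ are elliptic, then $\sN A\sN$ is coercive on the range of $\sN$. Hence $|L_A^{-1}|\le C$ and $|L_A^{-1}-L_a^{-1}|\le C|A-a|$.

\item We write $\ell(r)=1+|\log r|$ and $\|f\|_{x,r}=(\fint_{B_r(x)}|f|^2)^{1/2}$. When the centre $x$ is understood, $Q_j=B_{2^{-j}}(x)$ and $\|f\|_j=\|f\|_{x,2^{-j}}$ for $j\geq1$. We use freely that $\sum_{l=1}^j2^{-c(j-l)}l^p\le Cj^p$ for $c>0$ and $p\in\R$.

\item We fix a radial $\varphi\in C_c^\infty(B_1(0))$ with $\int\varphi=1$ and put $\varphi_j(y)=2^{nj}\varphi(2^j(y-x))$.

\item Let $\iota$ be the reflection in $\Sigma=\{y_n=0\}$. A form $w$ is \emph{odd} if $\iota^*w=-w$. A matrix field is \emph{equivariant} if multiplication by it commutes with $\iota^*$. A constant form is odd exactly when it lies in the range of $P_{e_n}$.
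\end{itemize}

\section{Function spaces}\label{sec:spaces}

\subsection{Potentials and the solution operator}

We use the Poincar\'e lemma in the following form.

\begin{lemma}[{\cite[Section 4]{IL}}]\label{pot}
Let $Q$ be a ball and let $f\in L^2(Q;\varLambda^m)$ be closed, $m\ge1$. Then $f=d\alpha$ for some $\alpha$ with $|\alpha(y)|\le C\int_Q|y-z|^{1-n}|f(z)|\,dz$, where $C$ does not depend on $Q$.
\end{lemma}

By Hodge duality, a coclosed form of degree $m\le n-1$ equals $d^*\beta$, with the same bound for $\beta$. If $Q$ is centred on $\Sigma$ and $f$ is odd, we may replace the potential by its odd part. If $h=d\alpha$, $Ah=d^*\beta$ and $\eta$ is a cut-off function, then
\begin{equation}\label{cut}
A\,d(\eta\alpha)-d^*(\eta\beta)=A(d\eta\wedge\alpha)+d\eta\lrcorner\,\beta .
\end{equation}

In $L^2(\R^n;\varLambda^m)$ the closed and the coclosed forms are orthogonal complements. The projection $P$ onto the closed forms is the Fourier multiplier with symbol $P_{\zeta/|\zeta|}$. Let $A$ be elliptic, extended by $I$ where it is not defined. By the Lax--Milgram lemma, for $F\in L^2(\R^n)$ there is a unique closed form $T_AF\in L^2(\R^n)$ such that $AT_AF-F$ is coclosed. We have $\|T_A\|\le1/\gamma$ and $T_A^*=T_{A^*}$. If $A$ is equivariant, then $T_A$ preserves odd forms.

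The next lemma is Meyers' estimate \cite{Mey} for forms.

\begin{lemma}\label{meyers}
There is $p=p(n,N,\gamma)>2$ such that $\|h\|_{L^p(B_{1/2})}\le C\|h\|_{L^2(B_1)}$ for every $A$-harmonic $h$ in $B_1$.
\end{lemma}

\begin{proof}
If $m=0$ or $m=n$, then $h$ or $Ah$ is constant. Otherwise note that $T_A=\gamma^3\sum_{l\geq0}(P(I-\gamma^3A))^lP$ and $|I-\gamma^3A|\le\sqrt{1-\gamma^4}$. By the Riesz--Thorin theorem the series converges in $L^p$ for $p$ near $2$. For such $p$, Lemma \ref{pot} gives $h=d\alpha$ and $Ah=d^*\beta$ with $\|(\alpha,\beta)\|_{L^p}\le C\|h\|_{L^2}$. Finally, $d(\eta\alpha)$ is the image under $T_A$ of the right side of \eqref{cut}.
\end{proof}

\subsection{Mean oscillation spaces}

For a bounded measurable set $D$ and $s\ge0$, let $\|f\|_{X^s(D)}$ be the supremum over $x\in\R^n$ and $0<r\le1$ of
\begin{equation}\label{osc}
\inf_c\Big\{\ell(r)^{1-s}\|(f-c)\one_D\|_{x,r}+\ell(r)^{-s}\|c\|_{L^\infty}\Big\},
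\end{equation}
where $c$ runs over the constants. Put $\M(D)=L^\infty\cap X^0(D)$. We call $f\in\M(D)$ \emph{small} if $\ell(r)\sup_x\inf_c\|(f-c)\one_D\|_{x,r}\to0$ as $r\to0$.

Suppose that $|D\cap B_r(x)|\ge r^n/C$ for $x\in D$ and $r\le1$. For $s>0$, summing differences of dyadic averages shows that $X^s(D)$ consists of the $L^2$ functions with mean oscillation $O(\ell(r)^{s-1})$. In particular $X^1(D)=\BMO(D)$. The elements of $\M(D)$ are the multipliers of $\BMO$ (see \cite{Jan}), and the small ones are the coefficients considered in \cite{Acq,KS}.

\begin{definition}
A bounded open set $\Omega$ is \emph{admissible} if there are finitely many bi-Lipschitz maps $\Phi:B_4(0)\to\R^n$, called charts, with these properties. The sets $\Phi(B_1(0))$ cover $\overline\Omega$. Each $D=\Phi^{-1}(\Omega)$ is either $B_4(0)$ (interior chart) or $B_4(0)\cap\{y_n>0\}$ (boundary chart). Finally, $\nabla\Phi\in\M(D)$.
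\end{definition}

Examples are $C^{1,\alpha}$ domains, and domains bounded by Lipschitz graphs whose gradients are multipliers. The boundary need not be a graph: in the plane it may contain the spiral obtained from a line by the map $z\mapsto ze^{i\log\ell(|z|)}$ near $0$.

From now on $\Omega$ is admissible and the charts are fixed. In each chart we also fix a unit vector $\mathbf e(x)$ for every $|x|\le2$. In boundary charts we take $\mathbf e\equiv e_n$. In interior charts the function $\mathbf e$ is arbitrary. When we work at a centre $x$, laminates and $\sN,\sT,L_A$ refer to the constant direction $\mathbf e(x)$.

\begin{definition}
Consider \eqref{osc} for $f\circ\Phi$, with $c$ running over the laminates in the direction $\mathbf e(x)$. Its supremum over all charts, all $x\in\overline D$ with $|x|\le1$ and all $0<r\le1$ is denoted by $\|f\|_{X^s_\lam}$. We write $f\in\M_\lam$ if $f$ is bounded and the same supremum, with $s=0$ and $|x|\le2$, is finite.
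\end{definition}

We have $X^s(\Omega)\subset X^s_\lam\subset L^2(\Omega)$ and $\M(\Omega)\subset\M_\lam$. These spaces are complete, since each expression \eqref{osc} is a continuous seminorm on $L^2$. The spaces $X^s(D)$ and $\M(D)$ are invariant under bi-Lipschitz changes of variables. Lipschitz functions of (small) multipliers are (small) multipliers. The identity
\begin{equation}\label{product}
Af-ac=A(f-c)+(A-a)c
\end{equation}
shows, ball by ball, that $\M(D)$ multiplies $X^s(D)$ into itself, and that $\M_\lam$ multiplies $X^s_\lam$ and $\M_\lam$ into themselves.

For $s\ge1$ we also use the space $Y^s$ with norm $\sup_{x,\,r\le1}\ell(r)^{1-s}\|f\one_\Omega\|_{x,r}$. Thus $Y^s\subset X^s(\Omega)$ and $Y^1=L^\infty(\Omega)$.

\subsection{Weak formulation and flattening}

Let $F,G,u_0,du_0\in L^2(\Omega)$. We call $u$ a \emph{weak solution} of \eqref{HM} if $u,du\in L^2(\Omega)$, the equations hold in the sense of distributions, and $u-u_0$ lies in the closure of $C_c^\infty(\Omega)$ for the graph norm $\|v\|_{L^2}+\|dv\|_{L^2}$.

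\begin{lemma}\label{reflect}
Let $Q$ be a ball centred on $\Sigma$ and let $Q^+$ be its upper half.
\begin{enumerate}[(i)]
\item If $v$ is odd and compactly supported in $Q$, with $v,dv\in L^2$, then $v|_{Q^+}$ is a limit of forms in $C_c^\infty(Q^+)$ in the graph norm.
\item If $\sigma,d^*\sigma\in L^2(Q^+)$, then odd extension of $\sigma$ commutes with $d^*$.
\item If $v,dv\in L^2(Q^+)$, then odd extension of $v$ to $Q$ commutes with $d$ if and only if extension by zero does.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a radial mollification $v$ is smooth and odd, so $e_n\wedge v=O(|y_n|)$. Cutting $v$ off in the strip $0<y_n<\delta$ therefore changes $dv$ by a bounded form supported in that strip. (ii) Pairing the odd extension with $d\phi$ gives $\int_{Q^+}\langle\sigma,d(\phi-\iota^*\phi)\rangle$, and (i) allows us to integrate by parts. (iii) If $v^0$ is the extension by zero, then the odd extension is $v^0-\iota^*v^0$. The other implication follows from (i) after a radial cut-off.
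\end{proof}

For a chart $\Phi$ write $\Phi^*w=J\,(w\circ\Phi)$. The matrices $J^{\pm1}$ and the functions $|\det\nabla\Phi|^{\pm1}$ belong to $\M(D)$. We transport $u$ by $\Phi^*$, and we transport $F,G$ and $A,B$ by
\[
\Phi^\sharp F=|\det\nabla\Phi|\,J^{-T}(F\circ\Phi),\qquad
A\mapsto|\det\nabla\Phi|\,J^{-T}(A\circ\Phi)J^{-1}.
\]
The bi-Lipschitz pullback $\Phi^*$ commutes with $d$, so by duality $\Phi^\sharp$ commutes with $d^*$. Hence the equations in \eqref{HM} keep their form, with a new ellipticity constant that we again call $\gamma$. In a boundary chart we extend all forms as odd forms and $A,B$ equivariantly. If $u_0=0$, then by Lemma \ref{reflect} the equations hold in all of $B_4(0)$. In a chart, $u,F,G,A,B$ always denote these transported and extended objects.

Let $A\in\M_\lam$ be elliptic. There is $K$ such that in every chart, for all $|x|\le2$ and $j\ge1$, some elliptic laminate $a_j$ satisfies
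\begin{equation}\label{H}
\|A-a_j\|_j\le K/j .
\end{equation}
Indeed, an approximating laminate can be projected onto the closed convex set of elliptic matrices. In a boundary chart we then reflect its upper half, which makes $a_j$ equivariant. In the same way, for $F\in X^s_\lam$ and $|x|\le1$ there are laminates $\phi_j$, odd in boundary charts, with
\begin{equation}\label{data}
\|F-\phi_j\|_j+j^{-1}\|\phi_j\|_{L^\infty}\le Cj^{s-1}\|F\|_{X^s_\lam}.
\end{equation}

\subsection{The index}

Fix a chart and a centre $x\in\overline D$ with $|x|\le1$, and let $i\ge1$. We call $(x,i)$ an \emph{interior pair} if $Q_i\subset D$. In this case $V_x=\varLambda^m$, and $\mathcal H_i$ is the space of $A$-harmonic forms in $Q_i$. We call $(x,i)$ a \emph{boundary pair} if the chart is a boundary chart and $x\in\Sigma$. In this case $V_x=\sN\varLambda^m$, and $\mathcal H_i$ is the space of odd $A$-harmonic forms in $Q_i$. A \emph{pair} is either of these.

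For an elliptic laminate $a$ put $S_a=\sN-L_aT_a$. Let
\[
\tau=\frac1{n+1},\qquad j'=j-\lfloor\tau\log_2j\rfloor .
\]
Then $j'$ is nondecreasing, $j'\ge j/2$ and $j^\tau/2\le2^{j-j'}\le j^\tau$. With $a=a_{j'}$, define matrices $M_j$ and $\Pi(j,i)$ by
\begin{align*}
M_j\xi&=\int_{\R^n}(\varphi_{j+1}-\varphi_j)\,S_a\big[\one_{Q_{j'}}(A-a)L_a^{-1}\xi\big],\\
\Pi(j,i)&=(I+M_{j-1})\cdots(I+M_i),\qquad\Pi(i,i)=I .
\end{align*}
The $M_j$ are uniformly bounded, and by parity they preserve $V_x$.

\begin{definition}\label{def:index}
The \emph{index} $\ind A$ is the infimum of all $b\ge0$ for which there is $C$ such that, in all charts and for all pairs $(x,i)$,
\begin{equation}\label{prod}
|\Pi(j,i)\xi|\le C(j/i)^b|\xi|\qquad(j\ge i,\ \xi\in V_x).
\end{equation}
\end{definition}

The definition does not involve solving any equation with coefficient $A$. If $A$ is a multiplier, one may take $a=\fint_{Q_{j'}}A$ in interior charts. Then $T_a$ is the Fourier multiplier with symbol $P_\theta(P_\theta aP_\theta)^{-1}P_\theta$, where $\theta=\zeta/|\zeta|$ and the inverse is taken on the range of $P_\theta$. We shall see that $\ind A$ is finite and independent of the choice of $\varphi$ and $a_j$.

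\section{Crucial estimates}\label{sec:est}

\subsection{Laminates}

\begin{lemma}\label{laminate}
Let $a$ be an elliptic laminate. The following hold with constants independent of $a$.
\begin{enumerate}[(i)]
\item A laminate $w$ is closed if $\sT w$ is constant, and coclosed if $\sN w$ is constant. In particular $L_a^{-1}\xi$ is $a$-harmonic for every constant $\xi$.
\item If $v$ is $a$-harmonic in $B_1$, then $\|v\|_{L^\infty(B_{1/2})}+\|L_av\|_{C^{0,1/2}(B_{1/2})}\le C\|v\|_{L^2(B_1)}$.
\item $|\int(\varphi_{j+1}-\varphi_j)S_ag|\le C2^{nj}\|g\|_{L^1}$ for all $g\in L^1\cap L^2(\R^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\mathbf e=e_n$. Part (i) is immediate. If $w$ is closed and $\sigma$ is coclosed, then
\[
e_n\wedge\partial_nw=-\sum_{l<n}e_l\wedge\partial_lw,\qquad
e_n\lrcorner\,\partial_n\sigma=-\sum_{l<n}e_l\lrcorner\,\partial_l\sigma .
\]
So $\partial_n(\sT w+\sN\sigma)$ is a linear combination of tangential derivatives of $w$ and $\sigma$. If these forms have tangential derivatives of all orders in $L^2$, it follows that $\sT w+\sN\sigma$ belongs to $W^{1,2}(\R;W^{n,2}(\R^{n-1}))\subset C^{0,1/2}(\R^n)$. The same holds locally.

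(ii) Ellipticity gives $\|w\|_{L^2}\le C(\|(I-P)w\|_{L^2}+\|P(aw)\|_{L^2})$ for every $w\in L^2(\R^n)$. Applied to tangential difference quotients, this yields
\[
\|\partial_lw\|_{L^2}\le C\big(\|dw\|_{L^2}+\|d^*(aw)\|_{L^2}\big)\qquad(l<n).
\]
Taking $w=\eta v$ with a cut-off $\eta$, we bound $\partial_lv$ locally in $L^2$. Since $\partial_lv$ is again $a$-harmonic, we can iterate and apply the first paragraph to $v$ and $av$.

(iii) By scaling and duality it suffices to bound $S_a^*(\psi\xi)=\psi\sN\xi-T_{a^*}F$ in $L^\infty$, where $\psi\in C_c^\infty$ is fixed, $|\xi|=1$ and $F=\psi L_a^*\xi$. All tangential derivatives of $F$ are in $L^2$, and $T_{a^*}$ commutes with them. The first paragraph applies to $w=T_{a^*}F$ and $\sigma=a^*w-F$. Thus $L_{a^*}w-\sN F$ is bounded, and so is $w$.
\end{proof}

\subsection{Decay estimates}

For an $A$-harmonic form $h$ put
\[
\xi_j=\xi_j(h)=\int\varphi_jL_Ah,\qquad \E_j=\E_j(h)=\|L_Ah-\xi_j\|_j .
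\]
The quantity $\E_j$ is comparable to $\inf_c\|L_Ah-c\|_j$ over constants $c$. Moreover
\[
\E_{j+1}+|\xi_{j+1}-\xi_j|\le C\E_j,\qquad C^{-1}\|h\|_j\le|\xi_j|+\E_j\le C\|h\|_j .
\]
The next lemma uses \eqref{H} only at the centre $x$ and only for $j\ge i$.

\begin{lemma}\label{decay}
Let $h$ be $A$-harmonic in $Q_i$. Then for $j\ge i$,
\begin{equation}\label{excess}
\E_j\le C2^{-(j-i)/4}\E_i+C\sum_{l=i}^j2^{-(j-l)/4}\,\frac{|\xi_l|}{l}.
\end{equation}
If \eqref{H} holds with $K_0$ in place of $K$ for all $j\ge j_0$, then
\begin{equation}\label{apriori}
\|h\|_j\le C(j/i)^{C_0K_0}\|h\|_i ,
\end{equation}
where $C_0$ depends only on $n,N,\gamma$, and $C$ depends also on $K_0,j_0$.
\end{lemma}

\begin{proof}
Fix $l\ge i$ and write $a=a_l$, $\xi=\xi_l$ and $\delta=\|A-a\|_l$. The form $w=h-L_a^{-1}\xi$ satisfies $\|w\|_l\le C(\E_l+\delta|\xi|)$. Define
\begin{align*}
w_1&=-T_A\big[\one_{Q_l}(A-a)L_a^{-1}\xi\big],& w_2&=w-w_1,\\
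w_3&=-T_a\big[\one_{Q_{l+1}}(A-a)w_2\big],& w_4&=w_2-w_3 .
\end{align*}
By Lemma \ref{laminate}(i), $w_2$ is $A$-harmonic in $Q_l$, and hence $w_4$ is $a$-harmonic in $Q_{l+1}$. We have $\|w_1\|_l\le C\delta|\xi|$. Since $A-a$ is bounded, Lemma \ref{meyers} and H\"older's inequality give $\|w_3\|_l\le C\delta^c\|w_2\|_l$ with $c=1-2/p$. Now
\[
L_Ah=\xi+L_aw_4+\sN(A-a)(L_a^{-1}\xi+w_4)+L_A(w_1+w_3).
\]
Applying Lemma \ref{laminate}(ii) to $w_4$, we obtain for $q\ge2$
\[
\E_{l+q}\le C\big(2^{-q/2}+2^{nq/2}\delta^c\big)\E_l+C2^{nq/2}\delta|\xi_l| ,
\]
with $C=C(n,N,\gamma)$. Choose $q$ with $C2^{-q/2}\le2^{-q/4-1}$. For $l\ge j_1=j_1(n,N,\gamma,K_0,j_0)$ we then have
\[
\E_{l+q}\le2^{-q/4}\E_l+CK_0|\xi_l|/l .
\]
For $i\ge j_1$, iteration gives \eqref{excess} with the constant $C(n,N,\gamma)K_0$ in front of the sum. Hence $Z_j=\max\{\|h\|_i,|\xi_i|,\dots,|\xi_j|\}$ satisfies $\|h\|_j\le CZ_j$ and
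\[
Z_{j+1}\le\big(1+C2^{-(j-i)/4}+C_0K_0/j\big)Z_j .
\]
This proves \eqref{apriori}. The finitely many scales before $j_1$ affect only the constant $C$. We may always take $K_0=K$ and $j_0=1$.
\end{proof}

\subsection{The index as a growth exponent}

\begin{proposition}\label{growth}
Let $b\ge0$. Then \eqref{prod} holds if and only if there is $C$ such that, in all charts and for all pairs $(x,i)$,
\begin{equation}\label{grow}
\|h\|_j\le C(j/i)^b\|h\|_i\qquad(j\ge i,\ h\in\mathcal H_i).
\end{equation}
\end{proposition}

In particular $\ind A\le C_0K_0$ by \eqref{apriori}, and $\ind A=0$ in the degrees $m=0$ and $m=n$.

\begin{proof}
\textbf{Step 1: the recursion.} Let $h$ be $A$-harmonic in $Q_{j'}$, and put
\[
\rho_j=\xi_{j+1}-(I+M_j)\xi_j,\qquad e=\|L_Ah-\xi_j\|_{j'}+|\xi_j|/j .
\]
We claim that $|\rho_j|\le Cj^{-\tau/2}e$. Let $a=a_{j'}$ and $w=h-L_a^{-1}\xi_j$, so that $\|w\|_{j'}\le Ce$. Split $g=\one_{Q_{j'}}(A-a)h$ as $g_1+g_2$, where
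\[
g_1=\one_{Q_{j'}}(A-a)L_a^{-1}\xi_j,\qquad g_2=\one_{Q_{j'}}(A-a)w .
\]
In $Q_{j'}$ the form $aw+g=Ah-aL_a^{-1}\xi_j$ is coclosed. Therefore $v=w+T_ag$ is $a$-harmonic there, $\|v\|_{j'}\le Ce$, and
\[
L_Ah=\xi_j+S_ag_1+L_av+S_ag_2\qquad\text{in }Q_{j'}.
\]
Integrate this against $\varphi_{j+1}-\varphi_j$. The left side gives $\xi_{j+1}-\xi_j$, and the first two terms on the right give $M_j\xi_j$. By Lemma \ref{laminate}(ii), the third contributes at most $C2^{-(j-j')/2}e\le Cj^{-\tau/2}e$; if $j=j'$ this bound is trivial. By Lemma \ref{laminate}(iii), the fourth contributes at most
\[
C2^{n(j-j')}\|A-a\|_{j'}\|w\|_{j'}\le Cj^{n\tau-1}e=Cj^{-\tau}e .
\]
The claim follows.

Now let $h$ be $A$-harmonic in $Q_p$ and put $Z_j=\max\{p\E_p,|\xi_p|,\dots,|\xi_j|\}$. By \eqref{excess}, $\E_l\le CZ_l/l$ for $l\ge p$. Also $\|L_Ah-\xi_j\|_{j'}\le C\sum_{l=j'}^j\E_l$, and this sum has $O(1+\log j)$ terms. Hence, whenever $q'\ge p$ and $j\ge q$,
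\begin{equation}\label{voc}
\xi_j=\Pi(j,q)\xi_q+\sum_{l=q}^{j-1}\Pi(j,l+1)\rho_l,\qquad|\rho_l|\le Cl^{-1-\tau/3}Z_l .
\end{equation}
For a boundary pair and odd $h$, all $\xi_l$ and $\rho_l$ lie in $V_x$.

\textbf{Step 2: \eqref{prod} implies \eqref{grow}.} Let $h\in\mathcal H_i$ with $\|h\|_i=1$, and take $p=2i$ and $q=4i$. By \eqref{apriori}, $\|h\|_j\le C$ for $i\le j\le q$. By \eqref{excess}, $\E_p\le C/p$. Thus $Z_q\le C$, and \eqref{voc} gives
\[
j^{-b}Z_j\le Ci^{-b}+C\sum_{l=q}^{j-1}l^{-1-\tau/3}\,l^{-b}Z_l .
\]
The discrete Gronwall inequality yields $\|h\|_j\le CZ_j\le C(j/i)^b$.

\textbf{Step 3: \eqref{grow} implies \eqref{prod}.} Take $p=i'$, $q=i$, $a=a_p$ and a unit vector $\zeta\in V_x$. The form
\begin{equation}\label{test}
h=L_a^{-1}\zeta-T_A\big[\one_{Q_p}(A-a)L_a^{-1}\zeta\big]
\end{equation}
is $A$-harmonic in $Q_p$, its restriction lies in $\mathcal H_i$, and $\|L_Ah-\zeta\|_p\le C/i$. So $\E_p\le C/i$, and $\|L_Ah-\zeta\|_l\le Ci^{n\tau/2-1}\le Ci^{-1/2}$ for $p\le l\le i$. In particular $|\xi_i-\zeta|\le Ci^{-1/2}$, and \eqref{grow} gives $Z_l\le C(l/i)^b$ for $l\ge i$.

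Fix $j$ and let $N_l$ be the norm of $(l/j)^b\,\Pi(j,l)$ on $V_x$. Since $\zeta$ is arbitrary, \eqref{voc} yields
\[
(1-Ci^{-1/2})N_i\le C+Ci^{-\tau/3}\max_{i<l\le j}N_l .
\]
Descending induction from $N_j=1$ bounds $N_i$ uniformly for all $i$ above a fixed threshold. The remaining factors $I+M_i$ are bounded and finite in number.
\end{proof}

\subsection{Global estimates}

In this and the next subsection, $A,B\in\M_\lam$ are elliptic and $s\ge1$.

\begin{proposition}\label{global}
Suppose that $\ind A<s$ and $\ind B<s$. Let $u$ be a weak solution with $u_0=0$ and $\|(u,du)\|_{L^2}+\|(F,G)\|_{X^s_\lam}\le1$. In every chart, and at every $x\in\overline D$ with $|x|\le1$, both $U=L_A\,du-\sN F$ and $U=L_Bu-\sN G$ satisfy
\begin{equation}\label{U}
\|U\|_j\le Cj^s,\qquad\inf_{c\ \mathrm{constant}}\|U-c\|_j\le Cj^{s-1}\qquad(j\ge1).
\end{equation}
\end{proposition}

\begin{proof}
We argue with $w=du$, $\sigma=Aw-F$ and $U=L_Aw-\sN F$. Every step applies equally to $w=u$ with $B,G$ in place of $A,F$. In both cases
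\begin{equation}\label{lower}
|dw|+|d^*\sigma|\le C(|u|+|du|+|G|).
\end{equation}

\textbf{Step 1: harmonic approximation.} For every $j$ and every laminate $\phi$ there is an $A$-harmonic form $h^j$ in $Q_j$ with
\begin{equation}\label{approx}
\|U-L_Ah^j\|_j\le C\delta_j,\qquad
\delta_j=\|F-\phi\|_j+\frac{\|\phi\|_{L^\infty}}j+2^{-j}\|(dw,d^*\sigma)\|_j .
\end{equation}
To see this, use Lemma \ref{pot} to find $\alpha,\beta$ with $d\alpha=dw$, $d^*\beta=d^*\sigma$ and $\|(\alpha,\beta)\|_j\le C2^{-j}\|(dw,d^*\sigma)\|_j$. Let $a=a_j$ and $v=L_a^{-1}\sN\phi$. By Lemma \ref{laminate}(i), $v$ is closed and $av-\phi$ is coclosed. With $R=F-\phi+\beta-A\alpha-(A-a)v$, the form
\[
A(w-\alpha-v)-R=(\sigma-\beta)-(av-\phi)
\]
is coclosed. Thus $h^j=w-\alpha-v-T_A(\one_{Q_j}R)$ is $A$-harmonic in $Q_j$, and
\[
U-L_Ah^j=L_A\big(\alpha+T_A(\one_{Q_j}R)\big)+\sN(A-a)v+\sN(\phi-F).
\]
This gives \eqref{approx}. For a boundary pair and odd $\phi$, the construction produces an odd $h^j$.

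Given a starting scale $i$, put $h_i=h^i$ and $h_l=h^l-h^{l-1}$ for $l>i$. Then $h_l$ is $A$-harmonic in $Q_l$, and
\begin{equation}\label{tele}
h^j=\sum_{l=i}^jh_l\ \text{ in }Q_j,\qquad\|h_l\|_l\le C(\delta_l+\delta_{l-1})\quad(l>i).
\end{equation}

\textbf{Step 2: the lower order terms.} Suppose that $\|(u,du)\|_j\le C2^{qj}$ for all $j$, as is true for $q=n/2$. Put $\bar q=\max\{q-1,1/2\}$, and take $\phi=0$ and $i=1$. Since $\|(F,G)\|_j\le Cj^s$, \eqref{lower} gives $\delta_j\le C2^{\bar qj}$. By \eqref{approx}, \eqref{tele} and \eqref{apriori},
\[
\|U\|_j\le C\sum_{l=1}^j(j/l)^{C_0K}2^{\bar ql}\le C2^{\bar qj}.
\]
This holds for both choices of $U$, so $\|(u,du)\|_j\le C2^{\bar qj}$. After finitely many rounds we reach $q=1/2$. From now on we take $\phi=\phi_j$ as in \eqref{data}, and then $\delta_j\le Cj^{s-1}$.

\textbf{Step 3: propagation.} Let $(x,i)$ be a pair, and suppose that \eqref{U} holds for $j=i$. We show that it holds for all $j\ge i$, with a larger constant. The forms $h_l$ belong to $\mathcal H_l$ and satisfy
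\[
\|h_i\|_i\le Ci^s,\qquad\|h_l\|_l\le Cl^{s-1}\ \ (l>i),\qquad\E_l(h_l)\le Cl^{s-1}\ \ (l\ge i).
\]
By Proposition \ref{growth}, \eqref{grow} holds with some $b<s$. Together with \eqref{excess} it gives
\[
\|h_l\|_j\le C(j/l)^b\|h_l\|_l,\qquad
\E_j(h_l)\le C2^{-(j-l)/4}l^{s-1}+\frac Cj\,(j/l)^b\|h_l\|_l .
\]
Because $b<s$, we have $\sum_{l=i}^j(j/l)^b\|h_l\|_l\le Cj^s$. Summing over $l$ and using \eqref{approx} proves \eqref{U}.

\textbf{Step 4: conclusion.} In an interior chart, or if $x\in\Sigma$, apply Step 3 with $i=1$. Otherwise $x_n>0$ in a boundary chart. Let $i\ge1$ be minimal with $2^{-i}\le x_n$, and let $\bar x$ be the projection of $x$ onto $\Sigma$. For $3\le j\le i$ we have $B_{2^{-j}}(x)\subset B_{2^{2-j}}(\bar x)$. The form $U$ is the same for both centres, because $\mathbf e\equiv e_n$. Hence \eqref{U} holds at $x$ for $j\le i$, and Step 3 applies to the interior pair $(x,i)$.
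\end{proof}

\subsection{The converse}

\begin{proposition}\label{converse}
Suppose that $u,du\in X^s_\lam$ for every weak solution with $u_0=0$ and $F,G\in Y^s$. Then $\ind A<s$ and $\ind B<s$.
\end{proposition}

\begin{proof}
The triples $(u,F,G)$ in question form a Banach space. By the closed graph theorem,
\begin{equation}\label{cg}
\|(u,du)\|_{X^s_\lam}\le C\big(\|(u,du)\|_{L^2}+\|(F,G)\|_{Y^s}\big).
\end{equation}
Let $\mathcal A$ be $A$ or $B$. We may assume that its degree satisfies $1\le m\le n-1$, since otherwise its index is zero.

\textbf{Step 1: superposition.} Fix a pair $(x,i_*)$. For each $i\ge i_*$ take any $h_i\in\mathcal H_i$, for the coefficient $\mathcal A$, with $\|h_i\|_i\le1$. At a centre $y\in\frac34Q_i$, \eqref{apriori} gives $\|h_i\|_{y,2^{-l}}\le C(1+l-i)^{C_0K}$ for $l\ge i+2$. Summing over dyadic annuli in Lemma \ref{pot}, we find
\[
h_i=d\alpha_i,\qquad\mathcal Ah_i=d^*\beta_i,\qquad|\alpha_i|+|\beta_i|\le C2^{-i}\quad\text{in }\tfrac34Q_i .
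\]
For a boundary pair we take $\alpha_i,\beta_i$ odd. Choose radial $\eta_i\in C_c^\infty(\frac34Q_i)$ with $\eta_i=1$ on $Q_{i+1}$, $0\le\eta_i\le1$ and $|\nabla\eta_i|\le C2^i$. For $j>i_*$ and scalars $|c_i|\le1$ put
\[
\alpha=\sum_{i=i_*}^{j-1}c_ii^{s-1}\eta_i\alpha_i,\qquad
\beta=\sum_{i=i_*}^{j-1}c_ii^{s-1}\eta_i\beta_i,\qquad R=\mathcal A\,d\alpha-d^*\beta .
\]
Then $\|(\alpha,\beta)\|_{L^\infty}+\|d\alpha\|_{L^2}\le C$. The forms $d\eta_i$ live on disjoint annuli, so \eqref{cut} gives $|R(y)|\le C\ell(|y-x|)^{s-1}$. Hence $\|R\|_{z,r}\le C\ell(r)^{s-1}$ for all $z$ and $r\le1$. Define
\[
(u,F,G)=(\alpha,R,B\alpha)\ \text{ if }\mathcal A=A,\qquad
(u,F,G)=(d\alpha,-\lambda\beta,R)\ \text{ if }\mathcal A=B .
\]
In both cases the equations in \eqref{HM} hold. Restrict these forms to $D$, transport them to $\Omega$ and extend them by zero. By Lemma \ref{reflect}(i) and mollification we obtain a weak solution with $u_0=0$. For it, the right side of \eqref{cg} is bounded independently of all choices.

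It follows that $\|d\alpha\|_j\le Cj^s$. But $d\alpha=\sum c_ii^{s-1}h_i$ in $Q_j$. Choosing the $c_i$ separately for each component of $\xi_j$, and adding the harmless term $i=j$, we get
\[
\sum_{i=i_*}^ji^{s-1}|\xi_j(h_i)|\le Cj^s\qquad\text{for all }j\ge i_* .
\]
By \eqref{excess}, $\|h_i\|_j\le C2^{-(j-i)/4}+C\sum_{l=i}^j2^{-(j-l)/4}|\xi_l(h_i)|$. Exchanging the order of summation gives
\begin{equation}\label{sum}
\sum_{i=i_*}^ji^{s-1}\|h_i\|_j\le Cj^s .
\end{equation}

\textbf{Step 2: improvement of the exponent.} Put
\[
g(j,i)=(i/j)^s\sup\{\|h\|_j:\ h\in\mathcal H_i,\ \|h\|_i\le1\}.
\]
For every pair $(x,i)$ and $i\le l\le j$, restriction and \eqref{sum} give
\[
g(j,i)\le g(j,l)\,g(l,i),\qquad\sum_{l=i}^j\frac{g(j,l)}l\le C .
\]
By \eqref{apriori}, $g(l,i)\le C$ for $l\le2i$. For $j\ge2i$, divide the first inequality by $l$ and sum over $i\le l\le2i$. This shows that $g$ is bounded. Summing over $i\le l\le j$ instead then gives $g(j,i)\log(j/i)\le C$. So there is an integer $L\ge2$, independent of the pair, with $g(Li,i)\le1/2$. By submultiplicativity, \eqref{grow} holds with $b=s-\log2/\log L<s$. Proposition \ref{growth} completes the proof.
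\end{proof}

\subsection{The index of log-H\"older coefficients}

For $1\le m\le n-1$ put
\[
\frac2{\kappa_{n,m}}=\fint_{\mathbb S^{n-1}}\big|n(\theta_1^2+\dots+\theta_m^2)-m\big|,\qquad
\frac2{\kappa_n}=\fint_{\mathbb S^{n-1}}\sqrt{1+n(n-2)\theta_1^2}.
\]

\begin{proposition}\label{sharp}
Let $\partial\Omega$ and the charts be $C^{1,\alpha}$. Let $A$ be continuous, real, symmetric and elliptic on $\varLambda^m$, with $\kappa(A)<\infty$.
\begin{enumerate}[(a)]
\item If $A$ is scalar, then $\ind A\le\kappa(A)/\kappa_{n,m}$.
\item If $N=1$ and $m\in\{1,n-1\}$, then $\ind A\le\kappa(A)/\kappa_n$.
\end{enumerate}
In each case there is a coefficient for which both sides equal $1$.
\end{proposition}

\begin{proof}
The modulus of continuity of $A$ is $O(1/\ell(r))$, so $A\in\M(\Omega)$. We use Proposition \ref{growth}, and it suffices to consider real forms. Put $K_\theta=nP_\theta-mI$. This matrix is even in $\theta$ and has mean zero on the sphere, hence also on every hemisphere.

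\textbf{Step 1: a differential equation.} Suppose that $x=0$, that $i$ is large, and that $|A(y)-I|\le C/\ell(|y|)$ in $Q_i$. Let $h$ be $A$-harmonic in $Q_i$ with $\|h\|_i\le2$. Write $t=\ell(r)$, $t_j=\ell(2^{-j})$, $\theta=y/|y|$ and
\[
\zeta(t)=\fint_{B_r}\Big(\frac{n-m}n\,h+\frac mn\,Ah\Big).
\]
For constant $\xi$ we have $d^*(y\wedge\xi)=-(n-m)\xi$ and $d(y\lrcorner\,\xi)=m\xi$. Test $dh=0$ with $y\wedge\xi$ and $d^*(Ah)=0$ with $y\lrcorner\,\xi$ on $B_r$. For a.e.\ $r$ this gives $\zeta=\fint_{\partial B_r}((I-P_\theta)h+P_\theta Ah)$. Since $\frac d{dt}\fint_{B_r}f=n(\fint_{B_r}f-\fint_{\partial B_r}f)$, we obtain
\begin{equation}\label{ode}
\frac{d\zeta}{dt}=\fint_{\partial B_r}K_\theta(A-I)h=\mathcal R\zeta+\rho,\qquad\mathcal R(t)=\fint_{\partial B_r}K_\theta(A-I),
\end{equation}
where $|\rho|\le Ct^{-1}\fint_{\partial B_r}|h-\zeta|$. For $t_j\le t\le t_{j+1}$, \eqref{excess} gives
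\[
\|h-\xi_j\|_j+|\zeta(t)-\xi_j|\le C\Big(\E_j+\frac{|\xi_j|}j\Big)\le C2^{-(j-i)/4}+\frac Cj\max_{i\le l\le j}|\xi_l| .
\]
Let $Z_j=1+\max_{i\le l\le j}|\zeta(t_l)|$. Since $i$ is large, it follows that $\max_{i\le l\le j}|\xi_l|\le CZ_j$. Hence $\|h\|_j\le CZ_j$ and
\begin{equation}\label{err}
\int_{t_j}^{t_{j+1}}|\rho|\,dt\le\epsilon_jZ_j,\qquad\epsilon_j=\frac Cj\Big(2^{-(j-i)/4}+\frac1j\Big),\qquad\sum_{j\ge i}\epsilon_j\le\frac Ci .
\end{equation}
Suppose now that, for some $b\ge0$,
\begin{equation}\label{quad}
\langle\mathcal R\zeta,\zeta\rangle\le b\,|\zeta|^2/t .
\end{equation}
Then $\frac d{dt}(t^{-b}|\zeta|)\le t^{-b}|\rho|$. By \eqref{err} and Gronwall's inequality, $\|h\|_j\le CZ_j\le C(j/i)^b$.

\textbf{Step 2: the upper bounds.} Given a pair, we arrange that $x=0$ and $A(0)=I$ by composing the chart with an affine map and dividing $A$ by a constant. In case (a) we choose the map so that $\nabla\Phi(0)$ becomes orthogonal. In case (b) we identify real forms with vectors. A linear map $O$ then turns $A$ into a multiple of $O^{-1}AO^{-T}$ if $m=1$, and of $O^TAO$ if $m=n-1$, so a suitable $O$ exists. For a boundary pair we add a rotation so that the upper half space is preserved, transform the upper half only, and reflect again using Lemma \ref{reflect}. These maps are uniformly bi-Lipschitz, so they affect only the constant in \eqref{grow}.

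Fix $\kappa>\kappa(A)$. Congruence by a constant matrix preserves inequalities between symmetric matrices, and $\nabla\Phi$ varies by $O(r^\alpha)$ on $B_r$. So for uniformly small $r$ there is a constant $S$ with $S\le A\le(1+\kappa/t)S$ on $\overline{B_r}$, or on its upper half for a boundary pair. Since $S\le A(0)=I$, the matrix $\bar S=(1+\kappa/(2t))S$ satisfies $|A-\bar S|\le\kappa/(2t)$ there, in operator norm.

For a boundary pair $\zeta$ is odd, so $\langle(A-I)\zeta,K_\theta\zeta\rangle$ is even in $y_n$ and we may average over the upper hemisphere only. In either case $K_\theta$ has mean zero, and therefore
\[
\langle\mathcal R\zeta,\zeta\rangle=\fint\langle(A-\bar S)\zeta,K_\theta\zeta\rangle .
\]
Let $|\zeta|=1$. In case (b), $K_\theta=\pm(n\,\theta\otimes\theta-I)$ and $|K_\theta\zeta|^2=1+n(n-2)(\theta\cdot\zeta)^2$. Hence \eqref{quad} holds with $b=\kappa/\kappa_n$.

In case (a), $\bar S$ can be taken scalar, and $A$ is scalar up to an error $O(r^\alpha)$, which is absorbed by slightly increasing $\kappa$. We have $\langle K_\theta\zeta,\zeta\rangle=n|\theta\lrcorner\,\zeta|^2-m$. The quadratic form $\theta\mapsto|\theta\lrcorner\,\zeta|^2$ has trace $m$ and eigenvalues in $[0,1]$, so it is a convex combination of orthogonal projections of rank $m$. By convexity, $\fint|\langle K_\theta\zeta,\zeta\rangle|\le2/\kappa_{n,m}$. Hence \eqref{quad} holds with $b=\kappa/\kappa_{n,m}$. Step 1 now proves (a) and (b).

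\textbf{Step 3: extremal coefficients.} Take an interior point of $\Omega$ as the origin. Near it let
\[
A(y)=I+\frac{\kappa}{2\ell(|y|)}\,W(y),
\]
and extend $A$ to an elliptic coefficient of the same type which is Lipschitz away from $0$. In case (a) let $\kappa=\kappa_{n,m}$, let $e=e_1\wedge\dots\wedge e_m$ in the first component, and let $W=\tanh(\ell(|y|)\,q(\theta))\,I$, where $q(\theta)=n(\theta_1^2+\dots+\theta_m^2)-m$. In case (b) let $\kappa=\kappa_n$, $e=e_1$, $v=K_\theta e/|K_\theta e|$ and
\[
W=v\otimes e+e\otimes v-\langle v,e\rangle I .
\]
This matrix exchanges $e$ and $v$, and equals $-\langle v,e\rangle I$ on their orthogonal complement.

In both cases $|W|\le1$ and $|\nabla A|\le C/|y|$. If $|x|\le r\ell(r)^2$, then $|A-I|\le(\kappa/2+o(1))/\ell(r)$ on $B_r(x)$. Otherwise $A$ oscillates by $O(\ell(r)^{-2})$ on $B_r(x)$. Thus $\kappa(A)\le\kappa$, and it remains to show that $\ind A\ge1$.

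At the origin \eqref{quad} holds with $b=1$, by the computation of Step 2 with $\bar S=I$. Moreover
\[
\mathcal R^Te=\frac\kappa{2t}\fint_{\partial B_r}WK_\theta e=\Big(\frac1t+O(t^{-2})\Big)e .
\]
In case (b) this follows from $WK_\theta e=|K_\theta e|\,e$. In case (a), the component of $K_\theta e$ along $e$ is $q$, and $0\le|q|-q\tanh(tq)\le C/t$. The other components are multiples of products of two different coordinates of $\theta$, and they average to zero against $W$.

For large $i$ let $h=e-T_A[\one_{Q_i}(A-I)e]$, as in \eqref{test}. Then $|\zeta(t_i)-e|\le C/i$, and Step 1 gives $Z_j\le Cj/i$ and $|\zeta(t)|\le Ct/t_i$. By \eqref{ode} and \eqref{err},
\[
\int_{t_i}^\infty\Big|\frac d{dt}\frac{\langle\zeta,e\rangle}t\Big|\,dt\le C\int_{t_i}^\infty\Big(\frac{|\zeta|}{t^3}+\frac{|\rho|}t\Big)dt\le\frac C{i\,t_i}.
\]
So $\langle\zeta(t),e\rangle\ge t/(2t_i)$ if $i$ is large enough. Thus $\|h\|_j\ge j/(Ci)$ for all $j\ge i$, and \eqref{grow} fails for every $b<1$.
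\end{proof}

\section{Main results}\label{sec:main}

In this section $\Omega$ is admissible, $\lambda\in\mathbb C$ is arbitrary, and $\mathcal D=(F,G,u_0,du_0)$.

\begin{theorem}\label{main}
Let $A,B\in\M_\lam$ be elliptic and let $s\ge1$.
\begin{enumerate}[(a)]
\item If $\ind A<s$ and $\ind B<s$, then every weak solution of \eqref{HM} satisfies
\begin{equation}\label{est1}
\|(u,du)\|_{X^s_\lam}\le C\big(\|u\|_{L^2(\Omega)}+\|\mathcal D\|_{X^s_\lam}\big).
\end{equation}
If in addition $A,B\in\M(\Omega')$ for a measurable set $\Omega'\subset\Omega$, then
\begin{equation}\label{est2}
\|(u,du)\|_{X^s(\Omega')}\le C\big(\|u\|_{L^2(\Omega)}+\|\mathcal D\|_{X^s_\lam}+\|\mathcal D\|_{X^s(\Omega')}\big).
\end{equation}
\item If $\ind A\ge s$ or $\ind B\ge s$, then there is a weak solution with $u_0=0$ and $F,G\in Y^s\subset X^s(\Omega)$ such that $(u,du)\notin X^s_\lam$.
\end{enumerate}
In particular, if $A,B$ are multipliers of $\BMO(\Omega)$, then the estimate
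\begin{equation}\label{est3}
\|(u,du)\|_{\BMO(\Omega)}\le C\big(\|u\|_{L^2(\Omega)}+\|\mathcal D\|_{\BMO(\Omega)}\big)
\end{equation}
holds for all weak solutions if and only if $\ind A<1$ and $\ind B<1$.
\end{theorem}

\begin{remark}
The indices are finite. So for arbitrary elliptic multipliers and $\BMO$ data, the mean oscillation of $u$ and $du$ is $O(\ell(r)^{s-1})$ for every $s\geq1$ that exceeds both indices, and this fails in general for every other $s\ge1$. When \eqref{est3} fails, it fails already for bounded data.
\end{remark}

\begin{proof}
Part (b) is Proposition \ref{converse}. For (a), replace $u,F,G$ by $u-u_0$, $F-A\,du_0$, $G-Bu_0$. By \eqref{product} this reduces the proof to $u_0=0$. Testing the first equation with $u$ gives $\|du\|_{L^2}\le C\|(u,F,G)\|_{L^2}$. After normalisation, Proposition \ref{global} applies.

In a chart we have $du=L_A^{-1}(U+\sN F)$. Let $c_j=\fint_{Q_j}U$. By \eqref{H}, \eqref{data} and \eqref{U}, the laminate $v_j=L_{a_j}^{-1}(c_j+\sN\phi_j)$ satisfies
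\[
\|v_j\|_{L^\infty}\le Cj^s,\qquad\|du-v_j\|_j\le Cj^{s-1}.
\]
The same argument applies to $u$. Multiplying by $J^{-1}\in\M(D)$, and using the $L^2$ bound for large radii, we obtain \eqref{est1}.

For \eqref{est2}, approximate $A$ and $F$ on $Q_j\cap\Phi^{-1}(\Omega')$ by constants instead of $a_j$ and $\phi_j$. Then $v_j$ is a constant, and the same bounds hold on that set. This suffices, because every small ball centred in $\overline\Omega$ lies in some $\Phi(Q_j)$ of comparable size. Taking $s=1$ and $\Omega'=\Omega$ gives the last assertion.
\end{proof}

For coefficients outside $\M_\lam$ we do not decide when $\BMO$ data give $\BMO$ solutions. The two-sided statement, however, can be characterised with no assumption on the coefficients beyond ellipticity.

\begin{theorem}\label{twosided}
Let $1\le k\le n-1$ and let $A,B$ be measurable and elliptic. The following are equivalent.
\begin{enumerate}[(a)]
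\item For every weak solution of \eqref{HM}, the four fields $u$, $du$, $Bu-G$, $A\,du-F$ lie in $\BMO(\Omega)$ if and only if $F,G\in\BMO(\Omega)$ and the boundary datum can be chosen with $u_0,du_0\in\BMO(\Omega)$.
\item $A,B\in\M(\Omega)$, $\ind A<1$ and $\ind B<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). If the data are in $\BMO$, then so are the four fields, by Theorem \ref{main} and \eqref{product}. If the four fields are in $\BMO$, then so are $F$ and $G$, and we can take $u_0=u$.

Assume (a). Any $u$ with $u,du\in\BMO$ is a weak solution for $u_0=u$, $F=A\,du$ and $G=Bu$. Hence $A\,du,Bu\in\BMO$, and the closed graph theorem gives $\|(A\,du,Bu)\|_{\BMO}\le C\|(u,du)\|_{\BMO}$. For $x\in\overline\Omega$, $r<1$ and a unit $\xi\in\varLambda^m$, put
\[
\alpha(y)=-\frac1m\log\max\{r,|y-x|\}\ (y-x)\lrcorner\,\xi .
\]
The form $d\alpha$ differs from $-\log\max\{r,|y-x|\}\,\xi$ by a uniformly bounded form. So $\|(\alpha,d\alpha)\|_{\BMO}\le C$, while $d\alpha=|\log r|\,\xi$ in $B_r(x)$. Take $u=\alpha$ with $m=k+1$, and then $u=d\alpha$ with $m=k$. We conclude that $A$ and $B$ have mean oscillation $O(1/|\log r|)$. The condition on the indices follows from Theorem \ref{main}(b).
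\end{proof}

\begin{theorem}\label{composite}
Suppose that the gradients of the charts are small multipliers. Let $\Omega_1,\dots,\Omega_L\subset\subset\Omega$, $L\ge0$, be disjoint $C^{1,\alpha}$ domains and let $\Omega_0$ be the rest of $\Omega$. On each $\Omega_l$ let $A=A_l$, $B=B_l$ and $\mathcal D=\mathcal D_l$, where $A_l,B_l\in\M(\Omega)$ are small and elliptic and $\mathcal D_l\in\BMO(\Omega)$. Then every weak solution of \eqref{HM} satisfies
\[
\sum_{l=0}^L\|(u,du)\|_{X^1(\Omega_l)}\le C\Big(\|u\|_{L^2(\Omega)}+\sum_{l=0}^L\|\mathcal D_l\|_{\BMO(\Omega)}\Big).
\]
The constant depends on the inclusions only through their number, their $C^{1,\alpha}$ character and their distance to $\partial\Omega$.
\end{theorem}

\begin{proof}
Shrink the boundary charts so that they avoid the inclusions, and use interior charts of the form $y\mapsto x_0+r_0y$. In the latter, let $\mathbf e(x)$ be the normal at a point $p\in\bigcup_{l\geq1}\partial\Omega_l$ nearest to $x$. If $L=0$, any direction will do.

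Suppose that $B_r(x)$ contains a point $q$ of some interface, so that $|p-q|\le2r$. As in \cite{LV}, the outer normals $\nu_p,\nu_q$ agree up to sign with an error $O(r^{\alpha/(1+\alpha)})$. This is clear if $p,q$ lie on the boundary of the same inclusion. Otherwise let $\varrho=r^{1/(1+\alpha)}$ and, if $\nu_p+\nu_q\neq0$, consider
\[
z=p-\varrho\,\frac{\nu_p+\nu_q}{|\nu_p+\nu_q|}.
\]
This point lies at depth at least $\varrho|\nu_p+\nu_q|/2-2r$ below both tangent planes. Within distance $3\varrho$ of $p$ and $q$, the two boundaries deviate from these planes by $O(\varrho^{1+\alpha})=O(r)$. Since $z$ cannot lie in both inclusions, $\varrho|\nu_p+\nu_q|\le Cr$, as claimed.

Consequently each $\one_{\Omega_l}$ agrees on $B_r(x)$ with a laminate in the direction $\mathbf e(x)$, outside a set of measure $O(r^{n+\alpha/(1+\alpha)})$. By \eqref{product}, $\|\mathcal D\|_{X^1_\lam}\le C\sum_l\|\mathcal D_l\|_{\BMO}$. Also $A,B\in\M_\lam$, and the laminates in \eqref{H} can be chosen with $j\|A-a_j\|_j\to0$ uniformly, and likewise for $B$. By \eqref{apriori}, \eqref{grow} holds for every $b>0$, with constants of the stated kind. These constants are the only way in which the indices enter the proof of \eqref{est2}. It remains to apply \eqref{est2} with $s=1$ and $\Omega'=\Omega_l$.
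\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{maxwell}}]
Identify $1$-forms and $2$-forms on $\R^3$ with vector fields. Then \eqref{Max} is equivalent to \eqref{HM} with $k=1$, $u=E$, $u_0=E_0$ and
\[
A=\mu^{-1},\quad B=\varepsilon,\quad\lambda=\omega^2,\quad F=\mu^{-1}J_m,\quad G=\frac i\omega J_e,\quad H=\frac i\omega(A\,du-F).
\]
The inverse of an elliptic (small) multiplier is again one. Hence (a) follows from Theorem \ref{main} with $s=1$, and (c) follows from Theorem \ref{composite}.

For (b), note that $\kappa(\mu^{-1})=\kappa(\mu)$. On $\mathbb S^2$ each coordinate is uniformly distributed in $[-1,1]$, so
\begin{align*}
\frac2{\kappa_{3,1}}=\frac2{\kappa_{3,2}}&=\int_0^1|3z^2-1|\,dz=\frac4{3\sqrt3},\\
\frac2{\kappa_3}&=\int_0^1\sqrt{1+3z^2}\,dz=1+\frac{\log(2+\sqrt3)}{2\sqrt3}.
\end{align*}
Now (b) follows from (a) and Proposition \ref{sharp}.
\end{proof}

\end{document}
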